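\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\M}{\mathcal M}
\newcommand{\Mb}{\overline{\mathcal M}}
\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\K}{\mathcal K}
\newcommand{\OO}{\mathcal O}
\newcommand{\V}{\mathbb V}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathbb H}
\newcommand{\pp}{\mathbb P}
\newcommand{\zz}{\mathbb Z}
\newcommand{\Sg}{\mathbb S}
\newcommand{\s}{\mathsf S}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\SL}{SL}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The fifteenth and seventeenth cohomology groups]{The fifteenth and seventeenth cohomology groups of moduli spaces of stable curves}
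\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bradford, Iribar L\'opez, Kretschmer and Larson conjectured that $H^{15}(\Mb_{g,n})$ lies in the semi-tautological extension generated by $H^{11}(\Mb_{1,11})$ whenever $g\ge2$, and proved this in genus $2$. We prove the conjecture in every genus, together with its analogue in degree $17$: for $g\ge3$, all odd cohomology of $\Mb_{g,n}$ of degree at most $17$ is pushed forward from the boundary. The main tool is a vanishing theorem for the Hodge numbers of symplectic local systems on $\M_g$, which we deduce from a Koecher principle for the locus of irreducible stable curves.
\end{abstract}

\maketitle

\section{Introduction}

Tautological classes on $\Mb_{g,n}$ have even degree, and there is no odd cohomology below degree $11$ \cite{AC,BFP}. The first odd classes come from cusp forms for $\SL_2(\zz)$. Those of weight $w+1$ give a Hodge structure $\s_{w+1}\subset H^w(\Mb_{1,w})$ of types $(w,0)$ and $(0,w)$. To organize the classes derived from these, Canning, Larson and Payne \cite{CLP} defined a \emph{semi-tautological extension} (STE) to be a system of subrings of the $H^*(\Mb_{g,n})$ which contains the tautological rings and is stable under permutations of the markings, forgetful pullbacks and gluing pushforwards. Let $S^*_\omega$ be the STE generated by $\s_{12}=H^{11}(\Mb_{1,11})$. It contains $H^{11}(\Mb_{g,n})$ and $H^{13}(\Mb_{g,n})$ for all $g$ and $n$ \cite{CLP11,CLPW}.

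In degree $15$ a new generator $\s_{16}$ appears in genus $1$. Bradford, Iribar L\'opez, Kretschmer and Larson \cite{BIKL} conjectured that $S^*_\omega$ nevertheless contains $H^{15}(\Mb_{g,n})$ for all $g\ge2$. They proved this for $g=2$, and for $g=3$ assuming a conjectural value of $\dim H^{13,2}(\Mb_{3,14})$. The conjecture was also known for $g\le9$ with few markings \cite[Section 7]{BIKL} and in the stable range $g\ge24$ (see \cite{CLP}). We prove it in general.

\begin{theorem}\label{thm:15}
For all $g\ge2$ and all $n$, we have $H^{15}(\Mb_{g,n})=S^{15}_\omega(\Mb_{g,n})$.
\end{theorem}

The presentation of $S^{15}_\omega$ in \cite[Theorem 1.2]{BIKL} is therefore a presentation of $H^{15}$. With the count made there, this confirms the value $\dim H^{13,2}(\Mb_{3,14})=657657$ predicted by Bergstr\"om and Faber. Our second theorem treats the next odd degree as well.

\begin{theorem}\label{thm:17}
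(a) If $g\ge3$ and $k\le17$ is odd, then $W_kH^k(\M_{g,n})=0$ for all $n$.

(b) For all $g$ and $n$, the group $H^{17}(\Mb_{g,n})$ lies in the STE generated by $\s_{12}$, $\s_{16}$, $\s_{18}$ and the part of $H^{17}(\Mb_{2,14})$ of types $(17,0)$ and $(0,17)$. For $g\ge3$, the generators $\s_{12}$ and $\s_{16}$ suffice.
\end{theorem}

\begin{remark}
Part (a) fails for $k=21$, because $H^{21,0}(\Mb_{3,15})\ne0$ \cite[Remark 1.4]{FA}. We do not decide the one intermediate case $k=19$.
\end{remark}

The proof in \cite{BIKL} compares the dimension of $S^{15}_\omega$ with point counts. We argue instead by Hodge theory. Let $\V_\lambda$ be the symplectic local system on $\M_g$, of weight $|\lambda|$, attached to $\lambda=(\lambda_1\ge\dots\ge\lambda_g\ge0)$.

\begin{theorem}\label{thm:van}
Let $g\ge2$ and $p+q=i+|\lambda|$, with $q<\lambda_1$. Suppose that $i<g$, or that $i=g$ and $p<\lambda_1+g$. Then $\gr_F^pH^i(\M_g,\V_\lambda)=0$.
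\end{theorem}

The Koszul argument in its proof is in the spirit of Nori's connectivity theorem \cite{Nori}. The passage to the compactification is analogous to Lan's higher Koecher principle for Shimura varieties \cite{Lan}, and uses nef line bundles as in \cite{LS}. A related restriction on the homology of Torelli groups, in degrees at most $g-2$, was obtained topologically by Gaifullin \cite{Gai}. Our stratifications in low genus follow the method of Canning and Larson \cite{CLhyp,CL}, and our use of the antisymmetry of cusp form classes follows \cite{CLPW,BIKL}.

\subsection{Outline}
Section \ref{sec:red} reduces Theorems \ref{thm:15} and \ref{thm:17} to statements about local systems. In Section \ref{sec:van} we prove Theorem \ref{thm:van} and a variant for pure classes. Section \ref{sec:g2} treats genus $2$. In Section \ref{sec:gen} we use decorated graphs to show that a counterexample to Theorem \ref{thm:17}(a) would have $q$ small and $\lambda_1$ large. The vanishing theorems then leave finitely many cases in genus at most $6$, which we study in Section \ref{sec:low}. Section \ref{sec:proof} concludes. Sections \ref{sec:pure} and \ref{sec:extra} are needed only in degree $17$.

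\section{Reduction of Theorems \ref{thm:15} and \ref{thm:17} to local systems}\label{sec:red}

We work over $\mathbb C$ with rational coefficients. For smooth $X$ put $P^k(X)=W_kH^k(X)$. We identify $H_k(\Mb_{g,n})$ with $H^{6g-6+2n-k}(\Mb_{g,n})$. There is an exact sequence
\begin{equation}\label{eq:ex}
H^{k-2}(\widetilde{\partial\M_{g,n}})\longrightarrow H^k(\Mb_{g,n})\longrightarrow P^k(\M_{g,n})\longrightarrow0 .
\end{equation}

\subsection{Known results}
We use the following facts.
\begin{enumerate}
\item[(K1)] For odd $k\le13$, the group $H^k(\Mb_{g,n})$ lies in $S^*_\omega$, it vanishes if $k\le9$, and $P^k(\M_{g,n})=0$ if $g\ge2$ \cite{AC,BFP,CLP11,CLPW}. The groups $H^2$, $H^4$, and $H_k$ for even $k\le14$, are tautological \cite{AC}, \cite[Theorem 1.5]{CLP}.
\item[(K2)] For odd $w$, the group $P^w(\M_{1,n})$ is spanned by the pullbacks $f_B^*\s_{w+1}$, where $f_B$ remembers a set $B$ of $w$ markings \cite[Proposition 2.2]{CLP}. For $w\le17$, these are nonzero only if $w=11,15,17$.
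\item[(K3)] For $0<w\le17$, the space $H^{w,0}(\Mb_{g,n})$ vanishes unless $g=1$ or $(g,w)=(2,17)$. For $g=1$ it is zero or the Specht module $V_{n-w+1,1^{w-1}}$ \cite[Theorem 1.1]{FA}.
\item[(K4)] For odd $k$, we have $P^k(\M_{g,n})=0$ if $3\le g\le7$ and $2g+n\le17$ \cite[Table 1 and Lemma 4.3]{CLP}, and if $(g,n)=(8,0)$ \cite[Theorem 1.2]{CLPW}.
\end{enumerate}

\subsection{Local systems}
Put $P^i(g,\lambda)=W_{i+|\lambda|}H^i(\M_g,\V_\lambda)$, and let $\C^n$ be the $n$th fiber power of the universal curve over $\M_g$. By the Leray and K\"unneth decompositions, $P^k(\C^n)$ is a sum of Tate twists of groups $P^i(g,\lambda)$ with
\begin{equation}\label{eq:leray}
i+|\lambda|\le k\le i+2n-|\lambda|,\qquad i+|\lambda|\equiv k\pmod2 .
\end{equation}
For $|\lambda|=n$ it contains the $\Sg_n$-representation $P^{k-n}(g,\lambda)\otimes V_{\lambda^T}$ (see \cite[Section 3]{CLP}). Note that the diagram of $\lambda^T$ has $\lambda_1$ rows.

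\begin{lemma}\label{lem:red}
Let $g\ge2$ and let $k$ be odd. Suppose that $P^{k'}(\M_{g,n})=0$ for all $n$ and all odd $k'<k$. Then $P^{k'}(\C^n)=0$ for these $k'$, and $P^k(\C^n)=P^k(\M_{g,n})$. The latter group is spanned by forgetful pullbacks of the spaces $P^{k-|\lambda|}(g,\lambda)\otimes V_{\lambda^T}$.
\end{lemma}

\begin{proof}
The kernel of the surjection $P^{k'}(\C^n)\to P^{k'}(\M_{g,n})$ is spanned by images of $P^{k'-2}(\C^{n-1})$, so the first two claims follow by induction. In particular, the summands with $i+|\lambda|<k$ in \eqref{eq:leray} vanish. The others are the stated pullbacks.
\end{proof}

\subsection{Even stacks}
Call a stack $Y$ \emph{even} if $W_{-m}H_m^{BM}(Y)=0$ for all odd $m$. For smooth $Y$, this says that $P^k(Y)=0$ for odd $k$. The excision sequence for these groups is right exact. Evenness passes to open substacks, unions of strata, proper images and Grassmann bundles, and from a smooth variety to its quotient stack by a linear algebraic group.

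Let $S$ be a smooth projective rational surface, and let $C\in|L|$ be a smooth connected curve with $-K_S\cdot C>0$. The restriction of $|L|$ to $C$ is complete and nonspecial. So the points of a reduced divisor $D\subset C$ fail to impose independent conditions on $|L|$ exactly when
\begin{equation}\label{eq:dep}
h^0(\OO_C(D+K_S))>0 .
\end{equation}
We then call $D$ \emph{dependent}. The tuples $(C,p_1,\dots,p_n)$ with $D=\sum p_i$ independent form an open subset of a projective bundle over an open subset of $S^n$. This variety and its quotients by linear algebraic groups are therefore even.

\begin{lemma}[cf.\ \cite{CLhyp,CL}]\label{lem:gonal}
The hyperelliptic locus in $\M_{g,n}$ is even for $n\le2g+6$. If $g\ge5$, the trigonal locus is even for $n\le g+7$.
\end{lemma}

\begin{proof}
The hyperelliptic locus and the Maroni strata parametrize curves on a fixed Hirzebruch surface, with $-K_S\cdot C=2g+6$ and $g+8$ respectively. Dependent divisors thus occur only in the hyperelliptic case with $n=2g+6$. On $y^2=f(x)$ they are cut out by a curve $\Gamma\colon yq_2(x)=q_{g+3}(x)$, which is a union of fibers and at most one section. The last point is determined by $\Gamma$, $C$ and the other points, and these other points are independent. Stratify by the number of components of $\Gamma$ and the distribution of the points among them. Each stratum is then a quotient of an open subset of a tower of projective bundles.
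\end{proof}

\section{Proof of Theorem \ref{thm:van}}\label{sec:van}

\subsection{Notation and conventions}
Let $X=\Mb_{g,n}$ and $\Omega=\Omega^1_X(\log\partial X)$. Let $U\subset X$ be the open locus of irreducible curves and $Z$ its complement. An admissible variation $\W$ on $\M_{g,n}$ with unipotent local monodromy has a Higgs bundle $(\bigoplus E^s,\theta)$, the Hodge graded of its Deligne extension. The complex
\[
K^p(\W)=[E^p\to E^{p-1}\otimes\Omega\to E^{p-2}\otimes\textstyle\bigwedge^2\Omega\to\cdots],
\]
starting in degree $0$, satisfies $\HH^i(X,K^p(\W))=\gr_F^pH^i(\M_{g,n},\W)$ \cite{Saito}.

The Higgs bundle of the standard local system $\V$ is $\E\oplus\E^\vee$, where $\E$ is the Hodge bundle. Its Higgs field is the multiplication map from $H^0(\omega_C)^{\otimes2}$ to the fiber $H^0(\omega_C^2(\sum p_i))$ of $\Omega$. We call a Higgs bundle \emph{standard} if it has a finite filtration whose quotients are, up to a shift of grading, summands of tensor powers of $\E\oplus\E^\vee$.

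For a stable graph $\Gamma$, let $\xi\colon\Mb_\Gamma\to X$ be the gluing map. Let $N_e$ be the normal line bundle of the edge $e$, which is dual to the product of the two cotangent lines at $e$. For $m\colon E(\Gamma)\to\zz$ put $N^m=\bigotimes N_e^{m(e)}$. We have
\begin{equation}\label{eq:count}
1+b_1(\Gamma)+\dim\Mb_\Gamma=3g-1+n-|V(\Gamma)| .
\end{equation}

\subsection{Exactness on irreducible curves}
On an irreducible curve, a product of nonzero differentials is nonzero. Hence the next lemma applies to the fibers of $K^p(\Sym^a\V)$ over $U$, with $h=g$.

\begin{lemma}\label{lem:kos}
Let $A\times B\to Q$ be a bilinear map without zero divisors, and let $h=\dim B$. The complex with terms
\[
\Sym^{p-r}A\otimes\Sym^{a-p+r}B^\vee\otimes\textstyle\bigwedge^rQ
\]
is exact in degree $r$ unless $r=p$ or $r=p-a\ge h$.
\end{lemma}

\begin{proof}
The terms vanish for $r<p-a$ and for $r>p$, and the case $h=0$ is clear. On the projective space of lines in $B$, the map $A\otimes\OO(-1)\to Q\otimes\OO$ is the inclusion of a subbundle. So the Koszul complex with terms $\Sym^{p-r}A\otimes\bigwedge^rQ\otimes\OO(a-p+r)$, for $0\le r\le p$, is exact in degrees below $p$. If $h=1$, our complex is its truncation to degrees $r\ge p-a$, and we are done. If $h\ge2$, our complex is its complex of global sections. By the hypercohomology spectral sequence, a class in degree $r<p$ must then come from $H^{h-1}$ of the term in degree $r-h$. That group vanishes unless $r\ge h$ and $a-p+r\le0$.
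\end{proof}

\subsection{Cohomology supported on reducible curves}

\begin{lemma}\label{lem:loc}
Let $K$ be a perfect complex on $X$ with $\HH^i_Z(X,K)\ne0$. Then there are a stable graph $\Gamma$, with at least two vertices and no loops, and a function $m\colon E(\Gamma)\to\zz_{>0}$ such that
\[
\HH^{i-1-b_1(\Gamma)}(\Mb_\Gamma,L\xi^*K\otimes N^m)\ne0 .
\]
\end{lemma}

\begin{proof}
We have $R\underline\Gamma_ZK=K\otimes^LR\underline\Gamma_Z\OO$. The open boundary strata are smooth and affinely embedded, so $R\underline\Gamma_Z\OO$ is the Cousin complex of the strata in $Z$. Near a curve with set of nodes $E$ and smoothing parameters $t_e$, this complex has a term
\[
\OO[t_e^{-1}:e\in E]\Big/\sum_{f\in I}\OO[t_e^{-1}:e\ne f]
\]
in degree $|I|$ for each subset $I\subset E$ that disconnects the curve.

Filter by total pole order. The polar monomial $t^{-m}$ contributes to the term $I$ exactly when $I$ lies in the support of $m$. Hence the associated graded complex is a sum, over pairs $(\Gamma,m)$ with $m>0$, of the invariants of $\xi_*N^m\otimes C(\Gamma)$ under automorphisms. Here $C(\Gamma)$ is the cochain complex spanned by the disconnecting subsets $I\subset E(\Gamma)$, in degree $|I|$. It is zero if $\Gamma$ has one vertex.

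The nondisconnecting subsets are the independent sets of the cographic matroid, which has rank $b_1(\Gamma)$. Their complex is shellable \cite{Bj}, and it is a cone if $\Gamma$ has a loop. So $C(\Gamma)$ has cohomology only in degree $b_1(\Gamma)+1$, and none if there is a loop. The lemma follows, since cohomology commutes with filtered colimits.
\end{proof}

\begin{lemma}\label{lem:neg}
Let $K$ be a Higgs complex of a standard Higgs bundle on $X$. Let $L$ be a product of cotangent lines on $\Mb_\Gamma$, with at least one factor at every vertex. Then $\HH^s(\Mb_\Gamma,\xi^*K\otimes L^{-1})=0$ for $s<\dim\Mb_\Gamma$.
\end{lemma}

\begin{proof}
The bundle $\xi^*\Omega$ is an extension of $\OO^{E(\Gamma)}$ by $\Omega^1_{\Mb_\Gamma}(\log\partial)$. The weight filtration of $\xi^*(\E\oplus\E^\vee)$ is preserved by $\theta$, and its quotients are trivial Higgs bundles and the Higgs bundles of the vertices. Thus $\xi^*K$ is filtered by complexes $K^{p}(\W)[-r]$, with $r\ge0$ and $\W$ a polarizable variation on $\M_\Gamma$. It suffices to treat $K^p(\W)$.

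By \cite{BP}, each factor of $\Mb_\Gamma$ has a finite Galois cover, \'etale over the interior, by a smooth projective variety. We may pull back to the product $Y$ of these covers. Keel \cite[Theorem 0.4]{Keel} proved that a cotangent line is nef and big, and is big on every subvariety meeting the interior. By Nakamaye's theorem \cite{Nak}, its augmented base locus lies in the boundary. The same then holds for the nef bundle $L$ on $Y$.

Choose an ample $A$ and $c>0$ such that the base locus of $|cL-A|$ lies in the boundary. Resolve the base ideal by blowups over the boundary. On the resulting variety, $cL$ is the sum of an ample $\mathbb Q$-divisor and an effective one supported on the boundary, which we may take to have simple normal crossings. The blowups do not change the hypercohomology, because $K^p(\W)$ is the graded de Rham complex of the direct image Hodge module. Since $L$ is nef, we can scale down the effective part. So we may assume that $L-F$ is ample, where $F$ is effective and supported on the boundary, with $\lfloor F\rfloor=0$.

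Take a Kawamata cover $\rho$ on which $F$ becomes integral. By Saito's vanishing theorem \cite[Proposition 2.33]{Saito}, the complex $K^p(\rho^*\W)\otimes\OO(\rho^*(F-L))$ has no hypercohomology below degree $\dim Y$. As $\lfloor F\rfloor=0$, the invariant part of its direct image is $K^p(\W)\otimes L^{-1}$.
\end{proof}

For $n=0$, a stable graph has at most $2g-2$ vertices. The two lemmas and \eqref{eq:count} therefore give a Koecher principle: for $K$ as in Lemma \ref{lem:neg},
\begin{equation}\label{eq:koecher}
\HH^i(\Mb_g,K)\longrightarrow\HH^i(U,K)\quad\text{is injective for }i\le g .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:van}]
Put $a=\lambda_1$ and $b=|\lambda|-a$. Then $\V_\lambda$ is a summand of $\W=\Sym^a\V\otimes\V^{\otimes b}$. Filter $K^p(\W)$ by the Hodge degree $t\in[0,b]$ of the second factor. The quotients are tensor products of $K^{p-t}(\Sym^a\V)$ with vector bundles, and $p-t\ge i+a-q>i$. By Lemma \ref{lem:kos}, they are exact on $U$ in degrees at most $i$, unless $g\le p-t-a\le i$. Either hypothesis excludes this. Hence $\HH^i(U,K^p(\W))=0$, and \eqref{eq:koecher} concludes.
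\end{proof}

\subsection{A longer range for pure classes}\label{sec:pure}
When $q$ is small, the graphs that limit \eqref{eq:koecher} have many elliptic tails, which contribute through modular forms. For pure classes, only cusp forms can contribute.

\begin{proposition}\label{prop:pure}
Let $g\ge3$ and $p+q=i+a$. If $q<a\le10$, $p<a+g$ and $i\le2g+1-q$, then $W_{i+a}H^i(\M_{g,n},\Sym^a\V)$ has no part of type $(p,q)$.
\end{proposition}

\begin{proof}
For $0\le r\le g$, let $\xi_r\colon X_r=\Mb_{g-r,n+2r}\to X$ glue $r$ pairs of points. Let $\V^{(r)}$ be the first cohomology of the curve punctured at these $2r$ points. It is the quotient of the limit of $\V$ by the vanishing cycles, and its Higgs bundle $\xi_r^*\E\oplus\E^\vee$ is standard. Put
\[
K_r=K^{p-r}(\Sym^a\V^{(r)})[-2r].
\]
Take the part of $\xi_{r*}K_r$ that is invariant under reversing a loop and alternating in the loops. Poincar\'e residues assemble these parts into a total complex $\K$, which has $K_0$ as a quotient.

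The complex $\K$ is $\gr_F^p$ of the de Rham complex of a complex of mixed Hodge modules. The first of these modules is the direct image of $\Sym^a\V$, and the others are supported on the boundary. The intersection complex is a submodule of the first and maps to zero in the second. Pure classes lift to intersection cohomology, so those of type $(p,q)$ lift to $\HH^i(X,\K)$. We show that this group vanishes.

We have $i<p$ and $p-r-a<g-r$. By Lemma \ref{lem:kos} with $h=g-r$, each $K_r$ is exact over $U$ in degrees at most $i$. It remains to prove $\HH^i_Z(X,\K)=0$. Otherwise, take $\Gamma$ and $m$ as in Lemma \ref{lem:loc}. Put $s=i-1-b_1(\Gamma)$, and let $t$ be the number of \emph{tails}, meaning vertices of genus $1$ and valence $1$. We claim that
\begin{equation}\label{eq:two}
s\ge\dim\Mb_\Gamma\qquad\text{and}\qquad s+a-p\ge t .
\end{equation}

The components of $\Mb_\Gamma\times_XX_r$ correspond to graphs $\Gamma'$ with edge set $E(\Gamma)\cup J$, where $J$ is a nondisconnecting set of $r$ edges. On such a component, $L\xi^*\xi_{r*}K_r$ is filtered by the excess intersection terms
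\[
K_r|_{\Mb_{\Gamma'}}\otimes\bigotimes_{e\in J_0}N_e^{-1}\,[|J_0|],\qquad J_0\subset J\cap E(\Gamma).
\]
Every vertex of $\Gamma'$ meets an edge outside $J$. So Lemma \ref{lem:neg} applies after tensoring with $N^m$. It gives vanishing below degree $\dim\Mb_{\Gamma'}+2r-|J_0|\ge\dim\Mb_\Gamma$, which is the first inequality.

For the second, subtract $p-a$ from all degrees and sum over $p$. A term of $K_r$ with $u$ factors $\E^\vee$ now has degree $u+r$. Let $J'\subset J$ consist of the edges that are not loops on tails. It contains $J_0$. On $\Mb_{\Gamma'}$, the Higgs bundle of $\V^{(r)}$ is a direct sum of one part for each tail and one part for the rest of the curve. Filter by $|J'|$, by $|J_0|$, by the Hodge degree of the last part, and by the differential forms not coming from the tails. The quotients are external products
\[
T_{a_1}\boxtimes\dots\boxtimes T_{a_t}\boxtimes G,\qquad a_j\le a,
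\]
where $G$ is a sheaf placed in nonnegative degree, and $T_{a_j}$ is the complex $\K$ formed on $\Mb_{1,1}$ with $\Sym^{a_j}\V$. The complex $T_{a_j}$ starts in degree $0$. Its kernel there is $\E^{a_j}\otimes\Omega^1_{\Mb_{1,1}}=\E^{a_j-10}$, together with $\OO$ if $a_j=0$. The twist $N^m$ contributes a negative power of $\E$ on each tail, after which this kernel has no sections. So every tail contributes at least $1$ to the degree, and \eqref{eq:two} follows.

The second inequality says that $b_1(\Gamma)+t\le q-1$. The numbers $g(v)-2+n(v)$ sum to $g-2+n+b_1(\Gamma)$, vanish at tails, and are positive elsewhere. Hence $|V(\Gamma)|\le g-3+n+q$. The first inequality and \eqref{eq:count} now give $i\ge2g+2-q$, a contradiction.
\end{proof}

\section{Pure cohomology in genus $2$}\label{sec:g2}

The next lemma depends on three Gysin maps being injective, as expected in \cite[Section 3]{PT}. The first of them is known from \cite[Lemma 7.3]{CLP}. We give one argument for all three.

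\begin{lemma}\label{lem:g2}
Suppose that $i+|\lambda|$ is odd and $P^i(2,\lambda)\ne0$. Then $i=3$. If moreover $|\lambda|\le14$, then $\lambda=(7,7)$ and the Hodge types are $(17,0)$ and $(0,17)$.
\end{lemma}

\begin{proof}
Write $\lambda=(a,b)$. The hyperelliptic involution forces $a+b$ to be even, and we may assume $\lambda\ne0$. Petersen \cite[Theorem 2.1 and Remark 2.2]{Pet} proved that $H^i(\A_2,\V_\lambda)=0$ unless $i=3$, or $i=2$ and $a=b$. He also proved that
\begin{equation}\label{eq:pet}
W_{a+b+3}H^3(\A_2,\V_\lambda)=\overline{\s}_{a-b,b+3}\oplus\s_{a-b+2}(-b-1)^{\oplus s_{a+b+4}} .
\end{equation}
Here $s_k$ is the dimension of the space of elliptic cusp forms of weight $k$, and the first summand comes from Siegel cusp forms. For $a+b\le14$, the only such Siegel form is Igusa's form of weight $10$, which gives the stated exception (see also \cite[Theorem 1.1]{FA}). The second summand occurs only for $\lambda=(11,1),(12,2),(14,0)$, each time with multiplicity one.

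Fix one of these three weights, and let $R$ be the corresponding representation. The invariants in $R$ of the second factor of $\SL_2\times\SL_2$ form the irreducible representation $R_0$ of highest weight $a-b$ of the first factor. Let $\pr\colon R\to R_0$ be the equivariant projection. The group $H^1(\A_2\smallsetminus\M_2,\V_\lambda)=H^1(\SL_2(\zz),R_0)$ has pure part $\s_{a-b+2}(-b)$. It suffices to prove that the Gysin map is injective on this part. So let $\eta\in H^2(\M_2,\V_\lambda)\otimes\mathbb C$ have Deligne bidegree $(p,q)$ with $p\ne q$. We must show that its residue vanishes.

Let $\gamma$ be a separating curve on the surface, and let $c$ be a nonseparating curve on its second side. Let $G_\gamma$ and $G_c$ be the stabilizers of the oriented curves. Both act on the homology of the first side through $\SL_2(\zz)$. On $G_\gamma\cap G_c$, the kernel of this action is freely generated as an abelian group by the Dehn twists $T_\gamma,T_c$. The restriction of $\pr\eta$ to $G_\gamma\cap G_c$ therefore has two components
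\[
\rho_\gamma,\rho_c\in H^1(\SL_2(\zz),R_0),
\]
and $\rho_\gamma$ is the residue up to a nonzero factor. The kernel of $G_\gamma\to\SL_2(\zz)$ is the braid group $B_3$. It has no rational $H^2$, and $T_\gamma=12T_c$ in its abelianization. Hence $\rho_\gamma=12\rho_c$.

The kernel $\Pi$ of $G_c\to\SL_2(\zz)$ is the product of $\langle T_c\rangle$ with a free group of rank two, and it acts unipotently on $R$. The groups $H^j(\Pi,R)$ are mixed variations on $\M_{1,1}$, whose graded pieces are Tate twists of symmetric powers of $\V$. Their invariants are of Tate type. So $\eta|_{G_c}$ lies in $H^1(\SL_2(\zz),H^1(\Pi,R))$. We claim that every cocycle $\phi\colon\Pi\to R$ satisfies
\begin{equation}\label{eq:cas}
\pr\phi(T_\gamma)=\pm(a+2)(b+1)\pr\phi(T_c).
\end{equation}
As $(a+2)(b+1)$ is $26$, $42$ or $16$, and never $12$, this gives $\rho_\gamma=0$.

To prove \eqref{eq:cas}, pass to the Malcev Lie algebra of $\Pi$. Identify $\mathfrak{sp}_4$ with the quadratic polynomials in a symplectic basis $\alpha,\beta,c,d$, under the Poisson bracket. With suitable signs, the central element $N=\log T_c$ acts as $c^2/2$, and two free generators $x,y$ act as $\alpha c,\beta c$. The element $\tau=[x,y]-2N$ acts trivially. The twist $T_\gamma$ also acts trivially, and is a commutator of free generators modulo $T_c$. So $\log T_\gamma$ is $\pm\tau$ plus iterated brackets of $x,y$ with $\tau$.

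Grade $R$ by the weights of the second $\mathfrak{sl}_2$, so that $x,y,N$ have degrees $1,1,2$. Since $N\phi(\tau)=0$, the vector $\phi(\tau)$ has nonnegative weights. The values of $\phi$ on the iterated brackets thus have positive weights and are killed by $\pr$. After subtracting a coboundary, the weight zero component of $\phi(N)$ is $u=\pr\phi(N)$. The identity $N\phi(x)=x\phi(N)$ forces the weight $-1$ component of $\phi(x)$ to be $(\alpha d)u$. Likewise, that of $\phi(y)$ is $(\beta d)u$. Therefore
\[
\pr\phi(\tau)=\pr\big((\alpha c)(\beta d)-(\beta c)(\alpha d)-2\big)u .
\]
In weight zero, $(\alpha c)(\beta d)-(\beta c)(\alpha d)$ is $-\frac12$ times the difference of the Casimir operators of $\mathfrak{sp}_4$ and $\mathfrak{sl}_2\times\mathfrak{sl}_2$. These act on $u$ by $a(a+4)+b(b+2)$ and $(a-b)(a-b+2)$. We obtain $\pr\phi(\tau)=-(a+2)(b+1)u$.
\end{proof}

\section{Decorated graph generators for $H_{15}$ and $H_{17}$}\label{sec:gen}

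We first show that vertices of genus at least $3$ are not needed to generate odd homology in these degrees. For $k\le15$, this is contained in \cite[Theorems 1.6 and 1.7]{CLP} and (K1).

\begin{lemma}\label{lem:top}
If $g\ge3$ and $k\le17$ is odd, then $P^{6g-6+2n-k}(\M_{g,n})=0$.
\end{lemma}

\begin{proof}
By \eqref{eq:leray}, we must show that $P^i(g,\lambda)=0$ when $i+|\lambda|$ is odd and $i\ge6g-23+|\lambda|$. Harer's bound $i\le4g-5$ \cite{Har} gives $2g+|\lambda|\le18$. By (K4), two cases remain: either $2g+|\lambda|=18$ and $i=4g-5$, or $(g,|\lambda|,i)=(8,1,26)$.

The group $P^i(g,\lambda)$ is a quotient of the intersection cohomology of the Satake compactification, on which $\ell=c_1(\E)$ is ample. By hard Lefschetz, its elements are divisible by $\ell^{i-3g+3}$. In the first case, this power $\ell^{g-2}$ is a multiple of the hyperelliptic class \cite{Loo}. So every element of $P^i(g,\lambda)\subset P^*(\C^{|\lambda|})$ is supported over the hyperelliptic locus. Since $|\lambda|\le2g+6$, it vanishes by Lemma \ref{lem:gonal}.

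In the second case, the same argument works if $\ell^5$ is supported on the closed trigonal locus $T\subset\M_8$, which has codimension $4$. The Chow group $A^5(\M_8)$ has dimension one \cite{Fab,CL789}, so it suffices to show that $\ell^2[T]\ne0$. By ampleness, a positive multiple of $\ell^2[T]$ is an effective cycle having the hyperelliptic locus as a component. Integration against $c_7(\E)c_8(\E)$ is well defined on $A^6(\M_8)$ and nonzero on the hyperelliptic class \cite{Fab,Loo}. It is nonnegative on effective cycles because $\E$ is nef. Hence $\ell^2[T]\ne0$.
\end{proof}

Say that a representation of a symmetric group has \emph{height at least $h$} if the diagram of every irreducible constituent has at least $h$ rows.

\begin{proposition}\label{prop:rows}
Let $g\ge3$, $p>q$ and $p+q\in\{15,17\}$. If $H^{p,q}(\Mb_{g,n})\ne0$, then $(p,q)$ is $(13,2)$, $(14,3)$ or $(16,1)$, and $H^{p,q}(\Mb_{g,n})$ has height at least $p-2q$.
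\end{proposition}

\begin{proof}
By repeated use of \eqref{eq:ex}, homology is spanned by graphs whose vertices are decorated with chosen lifts of pure classes from the open moduli spaces. Homological degrees add. By (K1), in degree $15$ or $17$ exactly one vertex $v$ has a decoration of odd degree, and the others have tautological decorations of homological degree at most $6$. By \cite{Ion}, we may take the decoration at $u\ne v$ to be a monomial in $\kappa$ and $\psi$ classes of degree less than $\max(g(u),1)$.

Lemma \ref{lem:top} gives $g(v)\le2$. If $g(v)=2$, then \eqref{eq:leray} and Lemma \ref{lem:g2} show that the graph contributes only to the dual of $H^{17,0}\oplus H^{0,17}$. Otherwise $g(v)=1$, and by (K2) the decoration lies in $f_B^*\s_{w+1}$. Call such a class \emph{elementary of type $(w,j)$} if it has homological degree $w+2j$. It contributes to the dual of $H^{w+j,j}\oplus H^{j,w+j}$. Together with (K3), this gives the list of Hodge types.

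We now show by induction on $j$ that, for $w\in\{11,15\}$ and in any genus, the elementary classes of type $(w,j)$ span a representation of height at least $w-j$. We use two consequences of the branching rules. Taking coinvariants for a Young subgroup with $c$ factors, acting on some of the letters, lowers the height by at most $c$. Induction to a larger symmetric group does not lower it.

Suppose first that the decoration at some $u\ne v$ has complex dimension $d\ge1$. It is invariant under a Young subgroup with at most $d$ factors. Indeed, it is fully symmetric if $g(u)=0$, and otherwise $d\ge2g(u)-2+n(u)\ge n(u)$. Delete $u$, and keep the connected component containing $v$. This is an elementary class of type $(w,j')$ with $j'\le j-d$. Gluing the rest of the graph back factors through the coinvariants for a Young subgroup with at most $d$ factors. So our class generates a representation of height at least $w-j'-d\ge w-j$.

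In the remaining case, all vertices other than $v$ are trivalent of genus $0$. The set $R$ of half-edges at $v$ outside $B$ then has $j$ elements. Call the components of the complement of $v$ \emph{branches}, counting legs and loops at $v$. Each branch is symmetric in its half-edges at $v$, since it is a leg, a loop or a point class. Cut off the branches meeting $R$, of which there are at most $j$, and call the resulting class $\gamma'$. Let $\gamma_0$ be obtained from $\gamma'$ by erasing the legs $R$. It is elementary of type $(w,0)$, so it lies in a representation of height at least $w$ by (K3).

The forgetful pullback of $\gamma_0$ is $\gamma'$ plus graphs in which some leg of $R$ lies on a vertex other than $v$. After the branches are glued back, these extra terms fall under the first case. The operation of pulling back and then gluing factors through the coinvariants for a Young subgroup with at most $j$ factors. So the height is again at least $w-j$.
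\end{proof}

\section{Pure cohomology in genus $3$ through $6$}\label{sec:low}

We stratify $\M_{g,n}$ and write $D=\sum p_i$. An even stratum contributes nothing to $P^k$ for odd $k$. A stratum of codimension $c$ contributes only types $(p,q)$ with $p,q\ge c$. Its contribution with $q=c$ comes from holomorphic $(p-c)$-forms on smooth projective models of its components.

\subsection{Dependent loci of large codimension}

\begin{lemma}\label{lem:low}
Let $k$ be odd. Then $P^k(\M_{g,n})$ has no type $(p,q)$ with $q\le3$ if $g\in\{3,6\}$ and $n\le11$, or if $g\in\{4,5\}$ and $n\le12$. For $(g,n)=(3,12)$, it has none with $q\le2$.
\end{lemma}

\begin{proof}
Lemma \ref{lem:gonal} disposes of hyperelliptic curves, and of trigonal curves for $g\ge5$.

In genus $3$ the remaining curves are plane quartics. By \eqref{eq:dep}, the divisor $D$ is dependent only if $n=12$ and $D\sim3K_C$, which has codimension $3$. In genus $4$ they are cubic sections of a smooth quadric or a quadric cone. Here $D$ is dependent only if $n=12$ and $D\sim2K_C$, which has codimension $4$.

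In genus $6$, plane quintics have $-K_S\cdot C=15>n$, and bielliptic curves have codimension $5$. Every other curve is a quadric section of a unique quintic del Pezzo surface with at most rational double points \cite{Muk}. This surface is cut out by the quadrics involved in linear syzygies \cite{Sch}, so it varies algebraically with $C$. There are finitely many such surfaces. Stratify accordingly and pass to the minimal resolution. Then $D$ is dependent when $h^0(D-K_C)>0$, which has codimension at least $5$.

In genus $5$ the remaining curves are intersections of three quadrics in $\pp^4$. The evaluation of quadrics at $D$ has corank $\delta=h^0(D-K_C)$. The locus $\delta=0$ is a quotient of an open subset of a Grassmann bundle over an open subset of $(\pp^4)^n$, so it is even. If $\delta\ge2$, then $n=12$ and $D-K_C$ lies on the curve $W^1_4$, which gives codimension $4$.

If $\delta=1$, there is a unique relation $\sum_{i\in I}c_iv_i^2=0$ with all $c_i\ne0$, where $v_i\in\mathbb C^5$ represents $p_i$. We have $|I|\ge8$. Stratify by $I$. If these $v_i$ do not span, they form a canonical divisor, which has codimension $4$. Otherwise, rescale them on a finite cover so that all $c_i=1$. The matrix $(v_i)_{i\in I}$ then has an isotropic row space. So the cover is open in a Grassmann bundle over an open subset of a product of projective bundles over the orthogonal Grassmannian $\mathrm{OG}(5,|I|)$. The stratum is therefore even.
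\end{proof}

\subsection{The extra cases in degree $17$}\label{sec:extra}
Let $\M^\circ_{3,n}$ be the nonhyperelliptic locus, and let $\Sg_2$ exchange the last two markings.

\begin{lemma}\label{lem:extra}
The groups $P^{17}(\M_{3,12})$, $P^{17}(\M^\circ_{3,13})^{\Sg_2}$ and $P^{17}(\M_{4,13})^{\Sg_2}$ have no part of type $(14,3)$.
\end{lemma}

\begin{proof}
In each case only the dependent locus $Y$ of nonhyperelliptic curves can contribute.

\emph{The case $(3,12)$.} Here $Y=\{D\sim3K_C\}$, and we must show that its holomorphic $11$-forms push forward to zero. A general such $D$ lies on a smooth cubic $E$ with hyperplane class $h$, and $D\sim4h$ on $E$. So $Y$ is birationally fibered in $\pp^3$'s over the moduli space $\mathcal B$ of tuples $(E,h,p_1,\dots,p_{11})$. The classes $3p_i-h$ define an isogeny from $\mathcal B$ to the $11$th power of the universal elliptic curve. Hence, by (K2), the holomorphic $11$-forms are spanned by forms that involve only ten of the points. By symmetry, it suffices to treat a form $\eta$ on a resolution $Y_1$ of $Y/\Sg_2$.

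We work on fiber powers of the universal curve over $\M_3^\circ$, so that the map $\pi\colon Y_1\to\C^{10}$ is proper. Over $Y_1$ there is a residual divisor of degree $2$, in the class $3K_C-p_1-\dots-p_{10}$ twisted by a line bundle on $Y_1$ with first Chern class $e$. The locus in $Y_1\times_{\M_3}\C^2$ where $p_{11}+p_{12}$ equals this divisor maps birationally onto $Y$. Its class is
\[
r_{11}(r_{12}-\Delta_{11,12}),\qquad r_s=3\psi_s-\sum_{i\le10}\Delta_{i,s}+e .
\]
By the projection formula, the pushforward of $\eta$ lies in the ideal generated by the pullbacks of the classes $\pi_*(\eta e^t)$. These are pure classes of odd degree on $\C^{10}$, which vanish by (K4).

\emph{The case $(3,13)$.} Here $Y$ is the locus where $D\sim3K_C+x$ for some $x\in C$. The closed part where $x\in D$ is the union of the preimages of the previous locus under forgetful maps. Each preimage is fibered over $\mathcal B$ with rational general fiber. So its holomorphic $11$-forms are pullbacks, and they push forward to zero by the previous case. It remains to show that $Y'/\Sg_2$ is even, where $Y'$ is the part with $x\notin D$.

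Let $F$ be the equation of $C$, and let $u,v$ be linear forms defining $x$. Let $\sigma$ be a rational section of $\OO_C(3)$ with divisor $D-x$. Extend $u\sigma$ and $v\sigma$ to quartics $G_u,G_v$. Then $vG_u-uG_v=wF$ for a linear form $w$. If $w$ were in the span of $u,v$, we could arrange $w=0$, and $\sigma$ would be regular. So $u,v,w$ are coordinates, and this syzygy is a section of $\mathcal E=\Omega^1_{\pp^2}(5)$ with zero scheme $D$.

Conversely, let $D$ be the zero scheme of a section of $\mathcal E$, consisting of $13$ distinct points. The Koszul resolution gives $h^0(\mathcal E\otimes I_D)=1$ and $h^0(I_D(4))=3$. Thus $D$ determines the section up to scale, and $D$ is dependent on any smooth quartic through it. As $h^0(\mathcal E)=24$, there are exactly three relations among the $26$ evaluation functionals at $D$. By the residue theorem, they are given by the values at $D$ of the sections of $\mathcal E^\vee\otimes\det\mathcal E\otimes K_{\pp^2}=\Omega^1_{\pp^2}(2)$. A nonzero section of this bundle has only one zero. So any eleven points of $D$ impose independent conditions on $H^0(\mathcal E)$. Therefore $Y'/\Sg_2$ is the quotient by $\mathrm{PGL}_3$ of a variety obtained from $(\pp^2)^{11}$ by taking open subsets, a $\pp^1$-bundle and a $\pp^2$-bundle. It is even.

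\emph{The case $(4,13)$.} Here $Y=\{D\sim2K_C+x\}$ has dimension $19$ and codimension $3$. It is irreducible by the uniform position theorem. It suffices to show that $Y/\Sg_2$ is unirational. Eleven general points of $\pp^1\times\pp^1$ lie on unique curves $F_1,F_2$ of bidegrees $(3,2)$ and $(2,3)$. By a dimension count these curves are general, so they meet transversally in a set $D$ of $13$ points. The $(3,3)$-curves $l_1F_1+l_2F_2$ form a $\pp^3$. Its general member $C$ is smooth, and $D\sim2K_C+x$ on $C$, where $x=\{l_1=l_2=0\}$. This rational family has $22+3-6=19$ moduli, so it dominates $Y/\Sg_2$.
\end{proof}

The $\Sg_2$-invariants miss only the sign representation, which needs a separate argument in genus $3$.

\begin{lemma}\label{lem:sign}
The group $P^4(3,(13))$ has no part of type $(14,3)$.
\end{lemma}

\begin{proof}
Let $f\colon\Mb_3\to S$ be the map to the Satake compactification of $\A_3$. Let $J$ be the intersection complex of $\Sym^{13}\V$ on $\Mb_3$, starting in degree $0$. Let $I$ be the summand of $Rf_*J[6]$ with full support. It is pure of weight $19$, and our group is a quotient of $\HH^{-2}(S,I)$.

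Let $T\subset S$ be the complement of the affine open set of smooth plane quartics. By Artin vanishing, $\HH^{-2}(S,I)$ injects into $\HH^{-1}(T,I|_T[-1])$. The complex $I|_T[-1]$ is perverse of weights at most $18$. Since $T$ is proper, weights show that $\HH^{-2}(S,I)$ injects into $\HH^{-1}(T,Q)$, where $Q$ is the quotient of weight $18$.

The stalks of $I$ at smooth hyperelliptic curves vanish, because the involution acts by $-1$. The other strata of $T$ are finite quotients of $\A_1\times\M_2$, $\A_1^3$, $\M_2$, $\A_1^2$, $\A_1$ and a point. The fibers of $f$ are stratified by configuration spaces. So along each stratum, the cohomology sheaves of $Rf_*J$ have weight graded pieces that are Tate twists of symplectic local systems. Consequently
\[
\HH^{-1}(T,Q)=\bigoplus_\Sigma IH^{d-1}(\overline\Sigma,\mathcal L_\Sigma),\qquad d=\dim\Sigma,
\]
where $\mathcal L_\Sigma$ is a subquotient of weight $18-d$ of $R^{5-d}f_*J$. Symplectic local systems of odd weight have no cohomology on these strata. Only $d=4$ and $d=2$ remain.

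For $d=4$, the fiber of $f$ is the genus $2$ curve. So $\mathcal L_\Sigma$ is a summand of $\bigoplus_m\Sym^m\V\boxtimes(\Sym^{13-m}\V\otimes\V)$. The Satake boundary of $\A_2$ has codimension $2$. Hence the map from $IH^s$ to $H^s(\A_2,-)$ is injective for $s\le2$. For $s=3$, its kernel comes from the invariants of a local system on $\A_1$ and is of Tate type. We apply the K\"unneth formula and Petersen's theorem. The term $IH^2\otimes IH^1$ vanishes. The term $IH^1\otimes IH^2$ requires $m=10$, and then vanishes because none of $(4,0),(3,1),(2,0)$ has equal parts. The term $IH^0\otimes IH^3$ involves $(14,0),(13,1),(12,0)$. By \eqref{eq:pet}, these give only $\s_{16}(-1)$.

For $d=2$, the point of $\Sigma$ is a pair of elliptic curves $E_1,E_2$. Put $H_s=H^1(E_s)$ and $H=H_1\oplus H_2$. The type $(14,3)$ can arise only if the representation $\Sym^{10}H_1$ of $\SL_2\times\SL_2$ occurs in weight $16$ in the degree $3$ cohomology of $J$ on the fiber. The fiber is a union of strata $F_\Gamma$ of dimension at most $2$, where $\Gamma$ has a single cycle, of length $1$ or $2$. Let $N$ be the corresponding monodromy logarithm. At a curve $C\in F_\Gamma$, we have $\mathcal H^0J=\ker N=\Sym^{13}H^1(C)$. The only other nonzero stalk occurs for length $2$, and is
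\[
\mathcal H^1J=(\ker N\cap\operatorname{im}N)(-1)\cong\Sym^{12}H^1(C)(-1).
\]

Up to Tate twist, the weight $16$ part of $H^3_c(F_\Gamma,\mathcal H^0J)$ lies in a sum of copies of $H\otimes\Sym^{13}H$. If $\dim F_\Gamma\le1$, that of $H^2_c(F_\Gamma,\mathcal H^1J)$ lies in a sum of copies of $\Sym^{12}H$. Neither contains $\Sym^{10}H_1$.

The last stratum consists of $E_1$ and $E_2$ joined at two points. Up to a finite group, it is $(E_1\smallsetminus0)\times(E_2\smallsetminus0)$. On it, $\Sym^{12}H^1(C)$ is the local system of polynomials of degree at most $12$ on $H^\vee$, with monodromy by translations. The weight $16$ part of $H^2_c(F_\Gamma,\mathcal H^1J)$ is thus the kernel of the connecting map
\[
H_1\otimes H_2\otimes\Sym^{12}H\longrightarrow\textstyle\bigwedge^3H\otimes\Sym^{11}H,
\]
which is the exterior derivative of polynomial $2$-forms. The source contains one copy of $\Sym^{10}H_1$. It consists of the forms $\varphi\,\epsilon_1\wedge\epsilon_2$, where $\varphi\in\Sym^{10}H_1$ and $\epsilon_s=u_s\,dv_s-v_s\,du_s$ for a basis $u_s,v_s$ of $H_s$. Since $d\epsilon_2\ne0$, no nonzero form of this kind is closed.
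\end{proof}

\section{Proof of Theorems \ref{thm:15} and \ref{thm:17}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:17}(a)]
The cases $k\le13$ are in (K1). We treat $k=15$ and then $k=17$. By Lemma \ref{lem:red}, it suffices to show that $P^i(g,\lambda)=0$ when $i+|\lambda|=k$. Suppose that this group has a nonzero part of type $(p,q)$ with $p>q$. Then $V_{\lambda^T}$ occurs in $H^{p,q}(\Mb_{g,|\lambda|})$. Put $a=\lambda_1$. Proposition \ref{prop:rows} leaves three cases.

\emph{Type $(13,2)$, with $a\ge9$.} Then $i\le6$, and Theorem \ref{thm:van} forces $i\ge g$. So $g\le6$ and $|\lambda|\le15-g$, contrary to Lemma \ref{lem:low}. This settles $k=15$.

\emph{Type $(16,1)$, with $a\ge14$.} Then $i\le3\le g$ and $p<a+g$, contrary to Theorem \ref{thm:van}.

\emph{Type $(14,3)$, with $a\ge8$.} Theorem \ref{thm:van} gives $i\ge g$, so $|\lambda|\le17-g$. Suppose first that $g\ge7$. Then $a\le10$. Put $b=|\lambda|-a$. The group $P^i(g,\lambda)$ is a summand of $W_{17}H^{17-a}(\C^b,\Sym^a\V)$. The latter injects into $H^{17-a}(\M_{g,b},\Sym^a\V)$, because the contributions of the diagonals vanish by the case $k=15$. Since $14<a+g$ and $17-a\le9\le2g-2$, this contradicts Proposition \ref{prop:pure}.

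Now suppose that $g\le6$. If $g=3$ and $|\lambda|=13$, then $\V_\lambda$ has no cohomology on the hyperelliptic locus. So $P^4(3,\lambda)\otimes V_{\lambda^T}$ injects into $P^{17}(\M^\circ_{3,13})$. Also, $V_{\lambda^T}$ has nonzero $\Sg_2$-invariants unless $\lambda$ has one part. Hence Lemmas \ref{lem:low}, \ref{lem:extra} and \ref{lem:sign} leave two possibilities: $g=i=4$ with $\lambda=(13)$, and $g=i=3$ with $|\lambda|=14$.

In the second, $P^3(3,\lambda)$ is a quotient of $IH^3$ of the Satake compactification of $\A_3$, which is $L^2$-cohomology \cite{LooL2,SS}. By the classification of Vogan and Zuckerman \cite{VZ}, a unitary representation of $\mathrm{Sp}_6(\mathbb R)$ with cohomology in degree $3$ has Levi subgroup $\mathrm U(1)\times\mathrm{Sp}_4(\mathbb R)$. This forces $\lambda=(14)$. In both possibilities we therefore have $i=g$ and $14<a+g$, contrary to Theorem \ref{thm:van}.
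\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:15} and \ref{thm:17}(b)]
By (K1) and the K\"unneth formula, the image of $H^{13}(\widetilde{\partial\M_{g,n}})$ lies in $S^{15}_\omega(\Mb_{g,n})$. We have just shown that $P^{15}(\M_{g,n})=0$ for $g\ge3$, and Lemmas \ref{lem:red} and \ref{lem:g2} give the same for $g=2$. Theorem \ref{thm:15} follows from \eqref{eq:ex}.

Together with (K2), this shows that the STE generated by $\s_{12}$ and $\s_{16}$ contains $H^{15}$ in every genus. Since $H^2$ and $H^4$ are tautological, it also contains the image of $H^{15}(\widetilde{\partial\M_{g,n}})$ in $H^{17}(\Mb_{g,n})$. The quotient $P^{17}(\M_{g,n})$ vanishes for $g=0$ and $g\ge3$. For $g=1$ it is spanned by pullbacks of $\s_{18}$, by (K2). For $g=2$ it is spanned by pullbacks of classes of types $(17,0)$ and $(0,17)$ on $\Mb_{2,14}$, by Lemmas \ref{lem:red} and \ref{lem:g2}.
\end{proof}

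\end{document}
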